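\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sech}{\,{\rm sech}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\centerline{\LARGE \bf Supersymmetry, operators and free energy}
\vspace{.6truecm}
\centerline{\LARGE \bf in the HVZ membrane theory}
\vspace{1.5truecm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\vspace{.5truecm}
We study the $U(N)_k\times U(N)_{-k}$ theory of Hanany, Vegh and Zaffaroni at finite level $k$. Giveon--Kutasov duality turns it into the $\cN=4$ ADHM theory with its $U(k)$ flavor symmetry gauged by an $\cN=2$ Chern--Simons multiplet. We find that the extra branch of vacua consists of pairs of matrices whose commutator has rank at most $k$. Its dimension is $2Nr-r^2+1$, with $r=\min(N,k)$. The theory has $\cN=8$ supersymmetry at $k=1$, but only $\cN=2$ for all $N,k\ge2$, so the conjectured $SO(4)$ R-symmetry is absent there. We prove an asymptotic formula for the sphere partition function, including the constant term. The free energy contains $\frac{k^2}{4}\log N$ in place of the usual $\frac14\log N$, and for $k\ge 2$ it is not extremized by R-charges $1/2$. The large $N$ superconformal index is the $SU(k)$ singlet part of the ADHM index. This accounts exactly for the known mismatch with supergravity at $k=\infty$, and shows that there is no mismatch at $k=1$.

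\newpage

\section{Introduction}

Since the work of Aharony, Bergman, Jafferis and Maldacena (ABJM) \cite{ABJM}, many Chern--Simons (CS) quivers have been proposed as theories of M2 branes. Most were identified through their abelian moduli space, and many different quivers share the same one. Deciding whether such a quiver really describes M2 branes requires control of the non-abelian theory at small level, where it is strongly coupled.

The simplest test case is the ``dual ABJM'' theory of Hanany, Vegh and Zaffaroni (HVZ) \cite{HVZ}. Its abelian moduli space is $\mathbb{C}^2\times\mathbb{C}^2/\mathbb{Z}_k$, which suggests $\cN=4$ supersymmetry. Rodriguez-Gomez \cite{RG} matched the chiral operators on the coherent branch with functions on this orbifold at large $k$. He conjectured that the fields have R-charge $1/2$, and found hints of the $SO(4)$ R-symmetry in M5 spike solutions. He also noted that $SO(4)$ is missing from the scalar potential, and that there is an unexplained extra branch of dimension of order $N^2$.

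The superconformal index poses a further puzzle. Choi, Lee and Song \cite{CLS} found that at large $N$ and $k$ it differs from the supergravity index. Kim and Park \cite{KP} studied an $\cN=3$ variant with the same index integral and no extra branch. They included monopole operators and concluded that the disagreement persists at $k=1$. The sphere free energy is not directly accessible either, since the long-range forces in the matrix model do not cancel, as the method of \cite{JKPS} requires.

Our tool is Giveon--Kutasov (GK) duality \cite{GK} applied to one node, as was done for other quivers in \cite{ABJ,KWYtests}. The closest earlier work is that of Amariti and Lanzetti \cite{AL}. They dualize nodes with $N$ flavors in un-Higgsed quivers and extract the leading $N^{3/2}$ term of the free energy. Their appendix B covers the $k=1$ case of the rewriting used below, and they also discuss higher levels. We claim neither the duality move nor the leading term as new. Our results concern the gauged flavor group which the duality leaves behind. It is invisible at order $N^{3/2}$, but it is responsible for all the puzzles above. We find:

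\begin{itemize}
\item The quantum extra branch is the variety (\ref{X}), of dimension (\ref{dimX}).
\item The theory has $\cN=8$ supersymmetry for $k=1$, and exactly $\cN=2$ for all $N,k\ge2$.
\item The sphere partition function obeys (\ref{main1}) and (\ref{main2}). These give the free energy through order $N^0$, and show that the R-charges are not $1/2$ when $k\ge2$ and $N$ is large.
\item The large $N$ index at every $k$, including monopoles, is (\ref{index}).
\end{itemize}

These statements do not all have the same status. Equations (\ref{main1}) and (\ref{main2}) are proved, with error estimates, from a known integral identity. The results on vacua and on the index take GK duality as a physical input, although the exclusion of $\cN\ge3$ needs only semiclassical arguments. The size of the R-charge shift, (\ref{Delta}), uses in addition the standard large $N$ saddle point.

In section 2 we set up the dual description and find the extra branch. Section 3 settles the amount of supersymmetry. Section 4 deals with the free energy and section 5 with the index. We conclude in section 6. The matrix model estimates are proved in the appendix.

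\section{The HVZ theory and its dual}

The gauge group is $U(N)_k\times U(N)_{-k}$, with $k$ a positive integer. There are bifundamentals $A,B$, and two adjoints $\Phi_1,\Phi_2$ of the second node. The superpotential is
\begin{equation}
W=\Tr\,[\Phi_1,\Phi_2]\,AB\ .
\end{equation}
The $SU(2)$ acting on the $\Phi_i$ and charge conjugation leave one free parameter in the R-symmetry,
\begin{equation}
R(\Phi_i)=\Delta\ ,\qquad R(A)=R(B)=1-\Delta\ .
\end{equation}

GK duality \cite{GK} states that $\cN=2$ $U(N_c)_k$ with $N_f$ flavors is equivalent in the infrared to $U(N_f+k-N_c)_{-k}$ with $N_f$ flavors $Q,\tilde Q$, a meson $M$ and $W=\Tr\,MQ\tilde Q$. The dual carries a background CS term of level $k$ for the vector-like $U(N_f)$ \cite{KWYtests,BCC}. If $N_f+k<N_c$, supersymmetry is broken.

The first node has $N_c=N_f=N$, so its dual has rank $k$. The background term cancels the level of the second node. We obtain a $U(k)_{-k}\times U(N)_0$ theory with
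\begin{equation}\label{Wdual}
W=\Tr\,M\big([\Phi_1,\Phi_2]+Q\tilde Q\big)\ ,
\end{equation}
where $M=AB$, $Q$ is $N\times k$ and $\tilde Q$ is $k\times N$. The R-charges are $R(Q)=R(\tilde Q)=\Delta$ and $R(M)=2-2\Delta$. As usual, we take the infrared fixed point to be independent of the order in which the couplings are turned on.

Without the $U(k)$ gauge field, (\ref{Wdual}) is the $\cN=4$ ADHM theory with $k$ flavors, which describes $N$ M2 branes on $\mathbb{C}^2\times\mathbb{C}^2/\mathbb{Z}_k$ \cite{BCCflavor,MP}. The HVZ theory is therefore the ADHM theory with its flavor group gauged by an $\cN=2$ CS multiplet. The overall $U(1)\subset U(k)$ can be removed from the matter couplings by shifting the $U(N)$ vector multiplet, so only $SU(k)$ acts non-trivially.

\subsection{The extra branch}

Classically, setting $A=B=0$ leaves $\Phi_1,\Phi_2$ unconstrained. This is the extra branch of \cite{RG}, with dimension $N^2+1$.

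In the dual frame it lies at $M=0$. It is the Higgs branch of the ADHM theory, that is the Uhlenbeck space of $N$ instantons of $SU(k)$, divided by $GL(k)$. The F-term is $[\Phi_1,\Phi_2]=-Q\tilde Q$. The $GL(k)$ invariants of $Q,\tilde Q$ are generated by $Q\tilde Q$, which is an arbitrary matrix of rank at most $k$. Hence the quantum extra branch is
\begin{equation}\label{X}
\mathcal{X}_{N,k}=\big\{(\Phi_1,\Phi_2)\ :\ {\rm rank}\,[\Phi_1,\Phi_2]\le k\big\}/\!/\,GL(N)\ .
\end{equation}

The rank condition can be checked in the original frame. The commutator is a mass matrix for the $N$ flavors of the first node. If it has rank $\rho$, we are left with $U(N)_k$ and $N-\rho$ massless flavors. By the s-rule \cite{Witten99,BHKK}, this has a supersymmetric vacuum precisely when $(N-\rho)+k\ge N$.

For $k=1$, matrices with a commutator of rank at most one can be put in triangular form simultaneously \cite{Guralnick}. Closed orbits are then diagonal, and $\mathcal{X}_{N,1}={\rm Sym}^N\mathbb{C}^2$ lies inside the coherent branch. Thus the extra branch is completely lifted at $k=1$.

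Now let $r=\min(N,k)\ge2$. The variety $\mathcal{X}_{N,k}$ is irreducible because the Uhlenbeck space is \cite{BFG}. We can therefore compute its dimension near a pair with no common invariant subspace. At such a pair the commutator map to $sl(N)$ is a submersion, since a matrix orthogonal to the image of the differential commutes with both $\Phi_i$ and must be a scalar.

Take $\Phi_1={\rm diag}(\lambda_i)$ with distinct $\lambda_i$, and $(\Phi_2)_{ij}=1$ for all $i,j$. This pair has no common invariant subspace. Its commutator has entries $\lambda_i-\lambda_j$ and rank two, so the pair lies on $\mathcal{X}_{N,k}$. Traceless matrices of rank at most $r$ form an irreducible variety of dimension $r(2N-r)-1$. The fibers of the commutator map have dimension $N^2+1$, and $PGL(N)$ acts freely with closed orbits. Therefore
\begin{equation}\label{dimX}
\dim\mathcal{X}_{N,k}=2Nr-r^2+1\ ,\qquad r=\min(N,k)\ .
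\end{equation}
For $k\ge N$ the whole classical branch survives. At fixed $k$, the dimension grows only linearly with $N$.

\section{On the $SO(4)$ symmetry}

Consider first $k=1$. After the shift of the $U(N)$ vector multiplet, the $U(1)_{-1}$ factor is a decoupled theory with a single state. What remains is the ADHM theory with one flavor, which flows to the $\cN=8$ theory of $N$ M2 branes in flat space \cite{KWYmirror,BK}. So the proposal of \cite{HVZ} is correct at $k=1$.

The same holds for the $\cN=3$ variant of \cite{KP}, which adds $\frac12\Tr[\Phi_1,\Phi_2]^2$ to $W$. In the dual frame, the shift $M\to M-\frac12([\Phi_1,\Phi_2]-Q\tilde Q)$ turns this term into $\frac12\Tr(\tilde QQ)^2$. For $k=1$ we have $\tilde QQ=\Tr([\Phi_1,\Phi_2]+Q\tilde Q)$, so a further shift of $M$ by a multiple of the identity removes it.

For $k\ge2$ we count massless fields. With $\cN\ge3$ supersymmetry, the massless scalars at a smooth point of the moduli space come in groups of four. The number of massless chiral multiplets must then be even.

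Take $N=2$, $A=B=0$ and large generic $\Phi_i$. The second node is broken to $U(1)$. The commutator is invertible, so $A$ and $B$ are massive. The remaining gauge theory is pure $\cN=2$ $U(2)_k\times U(1)_{-2k}$ CS theory. It is gapped, and it has supersymmetric vacua for $k\ge2$ \cite{Witten99,BHKK}. The massless fields are the five gauge invariants
\begin{equation}
\Tr\,\Phi_i\ ,\qquad \Tr\,\Phi_i\Phi_j\ .
\end{equation}
No superpotential can be generated for them, because they are neutral under the R-symmetry with $\Delta=0$, which is unbroken in these vacua. So there is an exact branch with five massless chirals, in agreement with (\ref{dimX}). This excludes $\cN\ge3$.

For $N>2$, go to the point of the coherent branch with
\begin{equation}
A=B={\rm diag}(v_1,\dots,v_{N-2},0,0)\ ,\qquad \Phi_i=0\ ,
\end{equation}
with large generic $v_j$. The off-diagonal components of $\Phi_i$ get superpotential masses, and those of $A,B$ are eaten. The $\cN=2$ levels of the unbroken groups do not change. The low energy theory is the $N=2$ HVZ theory at level $k$, together with $4(N-2)$ free chirals. It would inherit any extended supersymmetry of the original theory. But it has vacua with $4N-3$ massless chirals, which is an odd number.

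We conclude that \emph{for all $N\ge2$ and $k\ge2$ the HVZ theory has exactly $\cN=2$ supersymmetry}. In particular it has no $SO(4)$ R-symmetry. The argument does not assume that the infrared R-symmetry is visible in the lagrangian.

\section{The free energy}

\subsection{The matrix model}

Define $\ell(z)$ by $\ell'(z)=-\pi z\cot\pi z$ and $\ell(0)=0$, and set
\begin{equation}
H_\delta(s)=e^{\ell(1-\delta+is)+\ell(1-\delta-is)}\ ,\qquad S(y)=\prod_{i<j}(2\sinh\pi y_{ij})^2\ ,
\end{equation}
where $y_{ij}=y_i-y_j$. Note that $H_{1/2}(s)=1/(2\cosh\pi s)$. Localization \cite{KWY,Jafferis,HHL} gives
\begin{equation}\label{Z}
Z(\Delta)=\frac1{N!^2}\int d^Nu\,d^Ny\; e^{i\pi k(|u|^2-|y|^2)}S(u)S(y)\prod_{i,j}H_{1-\Delta}(u_i-y_j)\,H_\Delta(y_{ij})\ .
\end{equation}
The $u$ integral is done first, with the usual tilt of the contour at infinity which makes the CS factor decay. The superconformal R-charge maximizes $F=-\log|Z|$ \cite{Jafferis}.

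On the sphere, GK duality is an integral identity \cite{vdB,WY,BCC}; see also eqs.\ (3.1)--(3.3) of \cite{AL}. For $N_c=N_f=N$ it reads
\begin{multline}\label{GKid}
\frac1{N!}\int d^Nu\,e^{i\pi k|u|^2}S(u)\prod_{i,j}H_{1-\Delta}(u_i-y_j)\\
=e^{i\theta}\,e^{i\pi k|y|^2}\prod_{i,j}e^{\ell(2\Delta-1+iy_{ij})}\;\frac1{k!}\int d^km\,e^{-i\pi k|m|^2}S(m)\prod_{i,\alpha}H_\Delta(y_i-m_\alpha)\ ,
\end{multline}
where $\theta$ is real and independent of $y$. Inserting this in (\ref{Z}) cancels the Gaussian in $y$. The $y$ integral becomes the ADHM partition function with masses $m_\alpha$,
\begin{equation}\label{ZADHM}
\cZ(m;\Delta)=\frac1{N!}\int d^Ny\,S(y)\prod_{i,j}H_\Delta(y_{ij})\,e^{\ell(2\Delta-1+iy_{ij})}\prod_{i,\alpha}H_\Delta(y_i-m_\alpha)\ .
\end{equation}
This is invariant under a common shift of the $m_\alpha$, so that direction gives a Fresnel integral of modulus $k^{-1/2}$. Thus
\begin{equation}\label{Y}
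|Z(\Delta)|=\frac{|Y(\Delta)|}{\sqrt k}\ ,\qquad Y(\Delta)=\frac1{k!}\int_{\sum m_\alpha=0}dm\;w(m)\,\cZ(m;\Delta)\ ,
\end{equation}
where $w(m)=e^{-i\pi k|m|^2}S(m)$ and $dm$ is the Euclidean measure on the hyperplane. For $k=1$ this says $|Z(\Delta)|=\cZ(0;\Delta)$.\footnote{As a check, for $N=1$ and $\Delta=1/2$ the integral (\ref{Z}) equals $1/(4k)$. For $k=2$, (\ref{Y}) gives $\frac14|\int dt\;t\sinh(\pi t)\,e^{-i\pi t^2}|=\frac18$.}

From now on we fix $k\ge2$ and take $N$ large. We have $H_\delta(s)=O(e^{-2\pi(1-\delta)|s|})$, and the factors depending on $y_{ij}$ in (\ref{ZADHM}) have a bounded product. Hence (\ref{ZADHM}) and (\ref{Y}) converge exponentially, uniformly for $\Delta$ near $1/2$, and can be differentiated under the integral sign.

\subsection{The large $N$ limit}

Write $\cZ(m)=\cZ(m;\frac12)$ and $L=\max_\alpha m_\alpha-\min_\alpha m_\alpha$. In the appendix we prove that, for $\sum m_\alpha=0$,
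\begin{align}
\log\frac{\cZ(m)}{\cZ(0)}&=-\frac\tau2|m|^2+O\big(\sqrt N\,|m|^4\big)\qquad{\rm for}\ |m|\le1\ ,\label{local}\\
\tau&=2\pi\sqrt{2kN}+O(1)\ ,\label{tau}\\
0<\frac{\cZ(m)}{\cZ(0)}&\le(\cosh\pi L)^{-\kappa\sqrt N}\qquad{\rm for\ all}\ m\ .\label{global}
\end{align}
Here $\kappa>0$ and all implied constants depend only on $k$. The coefficient $\tau$ is proportional to the $SU(k)$ flavor central charge.

Choose a small fixed $\epsilon$. Since $|w|\le(2\cosh\pi L)^{k(k-1)}$ and $|m|\le\sqrt k\,L$, (\ref{global}) shows that the region $|m|>\epsilon$ contributes to $Y/\cZ(0)$ an amount exponentially small in $\sqrt N$. For $|m|\le\epsilon$, (\ref{local}) gives
\begin{equation}
\frac{\cZ(m)}{\cZ(0)}=e^{-\tau|m|^2/2}+O\big(\tau|m|^4e^{-\tau|m|^2/4}\big)\ ,\qquad w=\prod_{\alpha<\beta}(2\pi m_{\alpha\beta})^2\,\big(1+O(|m|^2)\big)\ .
\end{equation}
Rescaling $m$ by $\sqrt\tau$ shows that both corrections are of relative order $1/\tau$. The leading term is the Gaussian integral
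\begin{equation}
\frac1{k!}\int_{\sum m_\alpha=0}dm\prod_{\alpha<\beta}m_{\alpha\beta}^2\;e^{-\tau|m|^2/2}=(2\pi)^{\frac{k-1}2}\,G_k\,\tau^{-\frac{k^2-1}2}\ ,\qquad G_k=\prod_{j=1}^{k-1}j!\ .
\end{equation}
Using (\ref{tau}), we arrive at
\begin{equation}\label{main1}
\boxed{\ \frac{|Z(\frac12)|}{\cZ(0)}=\frac{(2\pi)^{k(k-1)/2}\,G_k}{\sqrt k\;(2kN)^{(k^2-1)/4}}\,\Big(1+O(N^{-1/2})\Big)\ }
\end{equation}

The denominator is known from the Fermi gas analysis of \cite{MP,GM,HO}. Up to exponentially small corrections,
\begin{equation}
\cZ(0)=e^{\mathcal A}\,C^{-1/3}{\rm Ai}\big[C^{-1/3}(N-N_0)\big]\ ,\qquad C=\frac2{\pi^2k}\ ,\qquad N_0=\frac1{2k}-\frac k8\ ,
\end{equation}
where $\mathcal A=\frac12[A_c(k)+k^2A_c(1)]$ and $A_c$ is the ABJM constant map function. Combining this with (\ref{main1}) gives
\begin{equation}\label{F}
F(\tfrac12)=\frac{\pi\sqrt{2k}}3\,(N-N_0)^{3/2}+\frac{k^2}4\log(2kN)-\mathcal A-\log\frac{(2\pi)^{k(k-1)/2}G_k}2+O(N^{-1/2})\ .
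\end{equation}
The $N^{3/2}$ and $N^{1/2}$ terms are those of M2 branes on the orbifold, but the logarithm is not. Each generator of $SU(k)$ adds $\frac12\log\tau$, just as when one gauges a symmetry of many free fields \cite{KPSS}. In the $\cN=3$ variant of \cite{KP} the superpotential fixes $\Delta=1/2$, so (\ref{F}) is the free energy of that theory.

\subsection{The R-charges}

We can also compute the slope of $F$ at $\Delta=1/2$. From the definition of $\ell$, at this point
\begin{equation}
\partial_\Delta\log H_\Delta(s)=2\pi s\tanh\pi s=-2s\,\partial_s\log H_{1/2}(s)\ ,
\end{equation}
\begin{equation}
\partial_\Delta\sum_{i,j}\ell(2\Delta-1+iy_{ij})=-2N-2\sum_{i\ne j}\pi y_{ij}\coth\pi y_{ij}=-2\big(N+y\cdot\partial_y\log S(y)\big)\ .
\end{equation}
So $\partial_\Delta$ acts on the integrand of (\ref{ZADHM}) as $-2(N+y\cdot\partial_y+m\cdot\partial_m)$. The first two terms form a total derivative, which leaves\footnote{This is an infinitesimal form of the relation between squashing and the $\cN=4$ axial mass found in \cite{CKS,MNT}.}
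\begin{equation}
\partial_\Delta\cZ(m;\Delta)\big|_{\Delta=1/2}=-2\,m\cdot\partial_m\cZ(m)\ .
\end{equation}
We insert this in (\ref{Y}) and integrate by parts on the hyperplane:
\begin{equation}
Y'(\tfrac12)=\frac2{k!}\int dm\;w\,\cZ\,\Big[k-1+\sum_{\alpha<\beta}2\pi m_{\alpha\beta}\coth\pi m_{\alpha\beta}-2\pi ik|m|^2\Big]\ .
\end{equation}
The bracket equals $k^2-1+O(|m|^2)$. The estimates of the previous subsection apply unchanged, and give
\begin{equation}\label{main2}
\boxed{\ F'(\tfrac12)=-2(k^2-1)+O(N^{-1/2})\ }
\end{equation}
Thus for every $k\ge2$ and large enough $N$, the assignment $\Delta=1/2$ conjectured in \cite{RG} does not extremize $F$.

To locate the maximum we need the curvature of $F$. For this we use the large $N$ saddle point, without error estimates. The integral over the $k-1$ variables $m$ does not affect the leading term, which is that of the ADHM theory \cite{JKPS}:
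\begin{equation}
F(\Delta)\simeq4\Delta(1-\Delta)\,F_0\ ,\qquad F_0=\frac{\pi\sqrt{2k}}3N^{3/2}\ .
\end{equation}
Together with (\ref{main2}), this puts the maximum at\footnote{The traces $\Tr\,\Phi_i$ are free and keep dimension $1/2$, so (\ref{Delta}) refers to the traceless parts. The contribution of the traces to $F$ is of order one and stationary at $1/2$, so removing it does not change (\ref{Delta}).}
\begin{equation}\label{Delta}
\Delta_*\simeq\frac12-\frac{k^2-1}{4F_0}=\frac12-\frac{3(k^2-1)}{4\pi\sqrt{2k}\,N^{3/2}}\ .
\end{equation}
The maximum exceeds $F(\frac12)$ by $(k^2-1)^2/(4F_0)$. This is smaller than the error in (\ref{F}), so (\ref{F}) also gives the free energy of the HVZ fixed point.

The operator $\Tr[\Phi_1,\Phi_2]^2$ has dimension $4\Delta_*<2$. Adding it to $W$ is therefore a slightly relevant deformation, which leads to the $\cN=3$ theory of \cite{KP}. This is a strongly coupled counterpart of the flows in \cite{GY}.

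\section{Matching the index with SUGRA}

Let $q$ be the fugacity for $R/2+j_3$. Let $a,b,c$ be the fugacities of $\Phi_1,\Phi_2,M$, so that $abc=q$, and let $\xi$ be the topological fugacity. We expand in $x=q^{1/2}$, counting $a,b$ as $O(x^{1/2})$ and $c$ as $O(x)$. We write ${\rm PE}$ for the plethystic exponential and define
\begin{equation}
D=\frac{(1-a)(1-b)(1-c)}{1-q}\ ,\qquad f_Q=\frac{\sqrt{ab}\,(1-c)}{1-q}\ .
\end{equation}
The three adjoints have letter index $1-D$, and $Q$ has letter index $f_Q$.

The localization formula \cite{Kim,IY} gives the ADHM index, with flavor holonomies $g_\alpha$ and fluxes $p_\alpha$, as
\begin{multline}\label{IADHM}
I_{\rm ADHM}(g,p)=\sum_n\xi^{\sum n_i}\,c^{\frac12\sum_{i,\alpha}|n_i-p_\alpha|}\int[dz]_n\;{\rm PE}\Big[\sum_{i,j}(\delta_{n_in_j}-D)\,q^{|n_{ij}|/2}\frac{z_i}{z_j}\\
+f_Q\sum_{i,\alpha}q^{|n_i-p_\alpha|/2}\Big(\frac{z_i}{g_\alpha}+\frac{g_\alpha}{z_i}\Big)\Big]\ .
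\end{multline}
The sum runs over ordered $U(N)$ fluxes, and $[dz]_n$ is the Haar measure of the unbroken group. By GK duality, which was tested for the index in \cite{HKPP}, the HVZ index is
\begin{equation}\label{IHVZ}
I=\sum_p q^{-\frac12\sum_{\alpha<\beta}|p_{\alpha\beta}|}\int[dg]_p\prod_\alpha g_\alpha^{-kp_\alpha}\prod_{p_\alpha\ne p_\beta}\Big(1-q^{|p_{\alpha\beta}|/2}\frac{g_\alpha}{g_\beta}\Big)\,I_{\rm ADHM}(g,p)\ .
\end{equation}
Flux-dependent signs are absorbed in $\xi$.

\subsection{The large $N$ index}

Since (\ref{IADHM}) is invariant under a common rescaling of the $g_\alpha$, only fluxes with $\sum p_\alpha=0$ contribute to (\ref{IHVZ}). Order them as $p_1\ge\dots\ge p_k$ and put $T=\sum_j\min(j,k-j)\,(p_j-p_{j+1})$. For every integer $n$,
\begin{equation}
\sum_\alpha|n-p_\alpha|\ge T\ ,\qquad\sum_{\alpha<\beta}|p_{\alpha\beta}|=\sum_jj(k-j)(p_j-p_{j+1})\le(k-1)\,T\ .
\end{equation}
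If $p\ne0$, then $T\ge p_1-p_k\ge2$. All letters have positive degree, so such a sector starts at order $x^{(N/2-k+1)T}$ or higher. Hence, for $N>2k-2$,
\begin{equation}\label{singlet}
I=\int_{SU(k)}dg\;I_{\rm ADHM}(g,0)+O(x^{N-2k+2})\ .
\end{equation}

It remains to find the $g$ dependence of $I_{\rm ADHM}(g,0)$. At a fixed order in $x$, only a bounded number of the $n_i$ are non-zero. Let $\rho_{\pm l}$ be the power sums of the $z_i$ with $n_i=0$, and let $P_{\pm l}=\sum_{n_i\ne0}q^{l|n_i|/2}z_i^{\pm l}$. For large $N$ the $\rho_l$ are independent complex Gaussians with $\langle\rho_l\rho_{-l}\rangle=l$, exactly to the order considered \cite{DS}. The terms in the exponent of (\ref{IADHM}) which involve $\rho$ or $g$ are
\begin{equation}
\sum_{l\ge1}\frac1l\Big[(1-D)\rho_l\rho_{-l}+\rho_lJ_{-l}+\rho_{-l}J_l+f_Q\big(P_l\,\Tr\,g^{-l}+P_{-l}\,\Tr\,g^l\big)\Big]\ ,
\end{equation}
where $J_{\pm l}=f_Q\,\Tr\,g^{\pm l}-DP_{\pm l}$. In the $l$-th term, all fugacities in $D$ and $f_Q$ are raised to the power $l$. The Gaussian integral gives a factor $1/D$ for each $l$, and replaces the terms containing $\rho$ by $J_lJ_{-l}/D$. The mixed terms in $P$ and $g$ then cancel. So in every flux sector, $g$ enters only through ${\rm PE}[f\,|\Tr\,g|^2]$, with
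\begin{equation}
f=\frac{f_Q^2}D=\frac{ab-q}{(1-q)(1-a)(1-b)}\ .
\end{equation}
Therefore $I_{\rm ADHM}(g,0)\to I_{\rm bulk}\,{\rm PE}[f\chi_{\rm adj}(g)]$, where $\chi_{\rm adj}=|\Tr\,g|^2-1$ and $I_{\rm bulk}$ does not depend on $g$.

In the M-theory dual of the ADHM theory, $I_{\rm bulk}$ counts gravitons on $AdS_4\times S^7/\mathbb{Z}_k$ \cite{GKLP}. The function $f$ is the single-particle index of a 7d vector multiplet on the singular locus $AdS_4\times S^3$ \cite{IYtwisted}. For the HVZ theory we obtain, order by order in $x$,
\begin{equation}\label{index}
\boxed{\ \lim_{N\to\infty}I=I_{\rm bulk}\int_{SU(k)}dg\;{\rm PE}\big[f\,\chi_{\rm adj}(g)\big]\ }
\end{equation}
All gravitons are present, but only $SU(k)$ singlets survive from the twisted sector. For $k\ge2$ the integral is $1+a^2b^2+O(x^{5/2})$. The first new state is $\Tr(\tilde QQ)^2=\Tr[\Phi_1,\Phi_2]^2$, the simplest operator which detects the extra branch.

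\subsection{The limit $k\to\infty$ and a consistency check}

As $k\to\infty$ the non-zero fluxes in (\ref{IADHM}) decouple, and the $\Tr\,g^l$ become Gaussian as well. Each $l$ then contributes $1/[D(1-f)]$, so that
\begin{equation}\label{free}
I\to\prod_{l\ge1}\frac{(1-q^l)^2}{(1-c^l)\,\big[1-(1-q^l)(a^l+b^l)-(qab)^l\big]}\ .
\end{equation}
With $a,b=(xy_2)^{1/2}y_1^{\pm1/2}$ and $c=x/y_2$, this is exactly the free-field index of \cite{CLS}, as quoted in eq.\ (3.6) of \cite{KP}. That index was computed in the original frame, so the agreement is an independent test of (\ref{index}) to all orders in $x$. It also identifies the mismatch of \cite{CLS}: it is the index of the $SU(\infty)$ singlets in the twisted sector.

The product (\ref{free}) has a pole at $f=1$, which was read in \cite{KP} as the deconfinement of $N^2$ degrees of freedom. At finite $k$ the integral in (\ref{index}) is analytic for all $|a|,|b|,|q|<1$. The pole is the Hagedorn singularity of the $SU(k)$ integral, and appears only at $k=\infty$.

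\subsection{The special case of $k=1$}

For $k=1$, (\ref{IHVZ}) equals the $\cN=8$ index at every $N$. This contradicts the conclusion of \cite{KP}, where (\ref{free}) was argued to be a factor of the large $N$ index at any $k$.

The argument of \cite{KP} applies the large $N$ Gaussian formula to every flux sector of the original frame. That formula has corrections at an order in $x$ proportional to $N$. They cannot be neglected in sectors whose zero-point energy is of order $-N$, and such sectors exist. For flux $(1,0,\dots,0,-1)$ on the first node and none on the second, the zero-point factor is
\begin{equation}
(ab)^N\,q^{-(N-1)}=O(x^{2-N})\ .
\end{equation}

We can see what this sector does when $N=k+1$. Let $v_i$ be the holonomies of the first node. The CS term supplies $(v_1/v_N)^k$, which the letters must cancel. Each unit of $v_1$ or $v_N$ charge costs at least one power of $x$, and only the gauginos attain this minimum. The relevant gauginos are
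\begin{equation}
-q\,\frac{v_N}{v_1}\ ,\qquad -q^{1/2}\frac{v_j}{v_1}\ ,\qquad -q^{1/2}\frac{v_N}{v_j}\qquad(1<j<N)\ .
\end{equation}
Since $k=N-1$, all of them are needed, and together they give $-q^{N-1}$. The leading term of the sector is therefore $-(ab)^N$. This cancels the operator $\det[\Phi_1,\Phi_2]$, just as the rank condition (\ref{X}) requires. For $N=2$ and $k=1$ the cancelled operator is proportional to $\Tr[\Phi_1,\Phi_2]^2$, the first state of (\ref{free}) with no graviton counterpart.

We have not summed these sectors directly for general $N$. The dual frame avoids the problem, since the zero-point energies in (\ref{IADHM}) are never negative.

\section{Conclusions}

The HVZ theory describes M2 branes in flat space at $k=1$. For $N,k\ge2$ it differs from the theory of M2 branes on $\mathbb{C}^2\times\mathbb{C}^2/\mathbb{Z}_k$ by an $\cN=2$ gauging of the $SU(k)$ symmetry of the singularity. This gauging explains the puzzles raised in \cite{RG,CLS,KP}. It breaks the $SO(4)$ R-symmetry, it turns the instanton moduli space into the extra branch, and it projects the twisted sector onto singlets.

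The results also explain why the theory comes so close to having $\cN=4$ supersymmetry. At fixed $k$ the flavor central charge grows as $\sqrt N$, so the gauging is weak and the R-charges approach $1/2$. In the bulk, one expects the usual $AdS_4\times S^7/\mathbb{Z}_k$ background, with the boundary condition of the $SU(k)$ gauge field modified as in \cite{Witten03}. It would be interesting to reproduce the logarithm in (\ref{F}) and the shift (\ref{Delta}) from a one-loop computation with this boundary condition.

We have not revisited the M5 spikes of \cite{RG}. The spike along $\mathbb{C}^2$ is built from non-commuting $\Phi_i$ with $A=B=0$, and it would be worth understanding how the rank condition affects it at small $k$.

\appendix
\section{Estimates for the ADHM matrix model}

Here we prove (\ref{local}), (\ref{tau}) and (\ref{global}). At $\Delta=1/2$, the Cauchy identity gives
\begin{equation}\label{gas}
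\cZ(m)=\frac1{2^NN!}\int d^Ny\prod_{i<j}\tanh^2\pi y_{ij}\prod_iV(y_i)=\frac1{N!}\int d^Ny\,\det\big[K(y_{ij})\big]\prod_iV(y_i)\ ,
\end{equation}
with $K(y)=1/(2\cosh\pi y)$ and $V(y)=\prod_\alpha K(y-m_\alpha)$. The integrand is positive, and we write $\langle\,\cdot\,\rangle_m$ for the normalized average. Throughout, $\sum m_\alpha=0$.

\subsection*{Two inequalities}

Let $0\le h(y)\le1$ and $X=\sum_ih(y_i)$. We claim that
\begin{equation}\label{ineq}
\Big\langle\prod_i\big(1-h(y_i)\big)\Big\rangle_m\le e^{-\langle X\rangle_m}\ ,\qquad\langle X^2\rangle_m\le\langle X\rangle_m^2+\langle X\rangle_m\ .
\end{equation}
Inequalities of this type are standard for determinantal processes (see {\it e.g.} \cite{BBL}). We include the short argument.

Convolution with $K$ is a positive operator. By (\ref{gas}), the polynomial $\varphi(t)=\langle\prod_i(1-t\,h(y_i))\rangle_m$ is proportional to $\Tr\,\Lambda^N(R-tR')$. Here $R=K^{1/2}VK^{1/2}$ and $R'=K^{1/2}VhK^{1/2}$ are non-negative trace class operators.

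Suppose first that $R,R'$ are hermitian matrices of finite size at least $N$, with $R'>0$. For non-real $t$, the eigenvalues $\lambda_j$ of $R-tR'$ all lie in the open upper half-plane, or all in the lower one. Their $N$-th elementary symmetric function is, up to a constant, a derivative of $\prod_j(s+\lambda_j)$ at $s=0$. It is non-zero by the Gauss--Lucas theorem. Approximating in trace norm and using Hurwitz's theorem, we see that $\varphi$ has only real zeros.

Since $\varphi(0)=1$ and $\varphi>0$ for $t<1$, we have $\varphi(t)=\prod_j(1-t\,\pi_j)$ with $0\le\pi_j\le1$ and $\sum\pi_j=\langle X\rangle_m$. Then $\varphi(1)\le e^{-\sum\pi_j}$, which is the first inequality. The second follows from $\langle X^2\rangle_m-\langle\sum_ih(y_i)^2\rangle_m=\varphi''(0)\le(\sum\pi_j)^2$.

\subsection*{A Ward identity}

Put $\Theta(y)=\tanh2\pi(y-s)$ and $X_s=\sum_i\sech\,2\pi(y_i-s)$. We have
\begin{equation}
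\partial_y\log\tanh^2\pi y=\frac{4\pi}{\sinh2\pi y}\ ,\qquad\frac{\Theta(y)-\Theta(y')}{\sinh2\pi(y-y')}=\sech\,2\pi(y-s)\,\sech\,2\pi(y'-s)\ .
\end{equation}
Multiply the first integrand of (\ref{gas}) by $\Theta(y_i)$, apply $\partial_{y_i}$, sum over $i$ and integrate. The result vanishes. The terms from $\Theta'$ and from the pair interaction combine into $2\pi X_s^2$, so
\begin{equation}\label{ward}
2\langle X_s^2\rangle_m=\Big\langle\sum_{i,\alpha}\Theta(y_i)\,T_\alpha(y_i)\Big\rangle_m\ ,\qquad T_\alpha(y)=\tanh\pi(y-m_\alpha)\ .
\end{equation}

\subsection*{Proof of (\ref{tau})}

Define $\tau=\pi^2\langle\sum_i\sech^2\pi y_i\rangle_0$ and $n(s)=\langle X_s\rangle_0$. By (\ref{ward}), $n(s)^2\le kN/2$. In particular, the mean number of eigenvalues in any unit interval is $O(\sqrt N)$.

If $d$ is the distance from $y$ to the segment between $0$ and $s$, then $1-\Theta(y)\tanh\pi y\le4e^{-2\pi d}$. So the right-hand side of (\ref{ward}) at $m=0$ is $kN-O((1+|s|)\sqrt N)$. By (\ref{ineq}), the left-hand side is at most $2n^2+2n$. It follows that
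\begin{equation}
n(s)=\sqrt{kN/2}+O(1+|s|)\ .
\end{equation}
Finally, a Fourier transform shows that $\sech^2\pi y=4\int ds\,\sech^2(2\pi s)\,\sech\,2\pi(y-s)$. Hence
\begin{equation}
\tau=4\pi^2\int ds\,\sech^2(2\pi s)\,n(s)=2\pi\sqrt{2kN}+O(1)\ .
\end{equation}
The leading term agrees with the large $N$ eigenvalue density of \cite{MP}.

\subsection*{Proof of (\ref{local})}

We have $\cZ(m)/\cZ(0)=\langle\prod_ie^{-U(y_i)}\rangle_0$, where
\begin{equation}
U(y)=\sum_\alpha\log\frac{\cosh\pi(y-m_\alpha)}{\cosh\pi y}\ge0
\end{equation}
by convexity. Jensen's inequality bounds this average from below. The first inequality in (\ref{ineq}), with $h=1-e^{-U}\ge U-U^2/2$, bounds it from above. Together they give
\begin{equation}
0\le\log\frac{\cZ(m)}{\cZ(0)}+\Big\langle\sum_iU(y_i)\Big\rangle_0\le\frac12\Big\langle\sum_iU(y_i)^2\Big\rangle_0\ .
\end{equation}
Each derivative of $\log\cosh\pi y$ of order two or more is $O(\sech^2\pi y)$. For $|m|\le1$, therefore, $U=O(|m|^2\sech^2\pi y)$ and
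\begin{equation}
U(y)=\frac{\pi^2}2|m|^2\sech^2\pi y+({\rm odd\ in}\ y)+O\big(|m|^4\sech^2\pi y\big)\ .
\end{equation}
The odd term averages to zero, and (\ref{local}) follows from $\tau=O(\sqrt N)$.

\subsection*{Proof of (\ref{global})}

Let $m_+$ and $m_-$ be the largest and smallest masses, and let $T_\pm$ be the corresponding $T_\alpha$. Define
\begin{equation}
\chi(y)=1-T_+T_-=\frac{\cosh\pi L}{\cosh\pi(y-m_+)\cosh\pi(y-m_-)}\ ,\qquad\nu=\Big\langle\sum_i\chi(y_i)\Big\rangle_m\ .
\end{equation}
We first bound $\nu$ from below, using (\ref{ward}) with $s=m_+$. The inequality $\cosh(t+t')\le2\cosh t\cosh t'$ gives $\sech^2\pi(y-m_+)\le2\chi$, and hence $\langle X_s\rangle_m\le2\nu$. Moreover $1-\Theta T_\alpha\le2\chi$ everywhere:
\begin{itemize}
\item for $y\ge m_+$, because $\Theta T_\alpha\ge T_+^2$;
\item for $y\le m_-$, because $\Theta T_\alpha\ge T_+T_-$;
\item in between, because $\chi\ge1$.
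\end{itemize}
So (\ref{ward}) and (\ref{ineq}) give $8\nu^2+4\nu\ge k(N-2\nu)$. This implies $\nu\ge k\kappa\sqrt N$ for some $\kappa>0$ which depends only on $k$.

Next, since the masses sum to zero,
\begin{equation}
m\cdot\partial_m\log\cZ=\pi\Big\langle\sum_{i,\alpha}m_\alpha T_\alpha(y_i)\Big\rangle_m=\frac\pi k\Big\langle\sum_i\sum_{\alpha<\beta}m_{\alpha\beta}\,\big(T_\alpha-T_\beta\big)(y_i)\Big\rangle_m\ .
\end{equation}
Every term in the last sum is non-positive. We keep only the extreme pair, for which $T_--T_+=\chi\tanh\pi L$. This gives
\begin{equation}
m\cdot\partial_m\log\cZ\le-\kappa\sqrt N\,\pi L\tanh\pi L\ .
\end{equation}
Integrating along the ray from $0$ to $m$ proves (\ref{global}).

\end{document}
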